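\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bfm}{{\mathbf m}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\ii}{{\mathrm i}}

\begin{document}

\title{The value distribution of waves in \v{S}eba's billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurlberg and Uebersch\"ar proved that the eigenfunctions of a point scatterer
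on a diophantine rectangular torus have a non-Gaussian fourth moment. This
left open what their value distribution is.

We determine it for almost every aspect ratio. Along a subsequence of full
logarithmic density, the distribution function and all moments of the new
eigenfunctions are asymptotic to those of an explicit weighted sum of
independent random variables. Typically every even moment beyond the second
is smaller than the Gaussian one, and the limiting tails decay doubly
exponentially. The results cover weak and strong coupling, and periodic and
Dirichlet boundary conditions. They rest on an arithmetic theorem: the wave
vectors of neighbouring Laplace eigenvalues typically satisfy no linear
relation with bounded coefficients, of any fixed length.
\end{abstract}

\maketitle

\section{Introduction}

A rectangular billiard containing a point scatterer is classically almost
integrable, yet its wave functions are infinite superpositions of plane
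waves. \v{S}eba \cite{S}, who introduced the model, suggested on numerical
grounds that their values are normally distributed, as Berry \cite{B} had
predicted for chaotic systems. Keating, Marklof and Winn \cite{KMW} found a
non-Gaussian value distribution for quantum star graphs and expected the
same to happen in \v{S}eba's billiard. Kurlberg and Uebersch\"ar \cite{KU2}
confirmed this for diophantine aspect ratios: outside a set of eigenvalues of
arbitrarily small density, the fourth moment stays away from $3$.

To find the distribution itself one needs all the moments. The $p$-th moment
is a sum over the solutions of $\xi_1+\dots+\xi_p=0$ in lattice points near a
circle. For $p=4$ these are found in \cite{KU2} by intersecting two annuli,
an argument which has no counterpart for large $p$. For Gaussian integers
lying exactly on a circle, such equations were treated by Bombieri and
Bourgain \cite{BB} through factorization (see also \cite{Bo,CKW}), but an
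irrational torus has no such multiplicative structure. Letendre and
Uebersch\"ar \cite{LU} avoided the difficulty by replacing the directions of
the wave vectors with random ones, and computed all moments in that model.

In this paper we treat the actual eigenfunctions. We show that, for almost
every aspect ratio, the Laplace eigenfunctions near a typical energy behave
like independent random variables. This gives the whole value distribution.

\subsection{Background}

After stretching the coordinates, a rectangular torus becomes
$\T^2=\R^2/2\pi\Z^2$ with the Laplacian $\alpha\partial_1^2+\partial_2^2$,
where $\alpha>0$ is the square of the aspect ratio. We write $\mu$ for the
normalized Lebesgue measure, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The
Laplace eigenvalues are
$$Q(\xi)=Q_\alpha(\xi)=\alpha m^2+n^2,\qquad \xi=(m,n)\in\Z^2 .$$
We call $\alpha$ \emph{diophantine} if there is $\tau\ge1$ such that
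$|q\alpha-p|\gg q^{-\tau}$ for all $p\in\Z$, $q\in\N$. Almost every $\alpha$
is diophantine. Implied constants may always depend on $\alpha$.

A scatterer at the origin creates one new eigenvalue $\lambda$ in each gap of
the Laplace spectrum. The corresponding eigenfunction is the Green's function
$$G_\lambda(x)=\sum_{\xi\in\Z^2}c_\lambda(\xi)e^{\ii\xi\cdot x},\qquad
c_\lambda(\xi)=\frac1{Q(\xi)-\lambda}.$$
The position of $\lambda$ in its gap depends on whether the coupling is weak
or strong (see \cite{RU,U}), and will play no role. As in \cite{KU2}, we let
$\Lambda$ be any \emph{interlacing set}, meaning a set which consists of one
point from each open interval between consecutive distinct Laplace
eigenvalues. By Weyl's law $\Lambda$ has $\asymp X$ elements up to $X$. For
$\cB\subset\Lambda$ we put
$$\bar d(\cB)=\limsup_{X\to\infty}\frac1{\log X}
\sum_{\lambda\in\cB,\ 1\le\lambda\le X}\frac1\lambda ,$$
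and we say that $\Lambda\setminus\cB$ has \emph{full logarithmic density} if
$\bar d(\cB)=0$.

\subsection{Results}

Put $g_\lambda=G_\lambda/\|G_\lambda\|_2$. Let $\omega_\xi,\omega'_\xi$, for
$\xi\in\N^2$, be independent and uniformly distributed angles, and define
$$Y_\xi=2\cos\omega_\xi\cos\omega'_\xi,\qquad
a_\lambda(\xi)=\frac{c_\lambda(\xi)}
{\big(\sum_{\zeta\in\N^2}c_\lambda(\zeta)^2\big)^{1/2}},\qquad
Z_\lambda=\sum_{\xi\in\N^2}a_\lambda(\xi)Y_\xi .$$

\begin{thm}\label{main}
For almost every $\alpha>0$, every interlacing set $\Lambda$ has a subset
$\Lambda_g$ of full logarithmic density with the following property. Let
$\Omega\subset\T^2$ be a set of positive measure. As $\lambda\to\infty$ along
$\Lambda_g$,
\begin{equation}\label{eq:moments}
\frac1{\mu(\Omega)}\int_\Omega g_\lambda^p\,d\mu=\E(Z_\lambda^p)+o(1)
\qquad\text{for every }p\in\N,
\end{equation}
and
\begin{equation}\label{eq:law}
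\sup_{t\in\R}\left|\frac{\mu\{x\in\Omega: g_\lambda(x)\le t\}}{\mu(\Omega)}
-\Prob(Z_\lambda\le t)\right|\longrightarrow0 .
\end{equation}
\end{thm}

Since $Y_\xi=\cos(\omega_\xi+\omega_\xi')+\cos(\omega_\xi-\omega_\xi')$ is a
sum of two independent cosines, the characteristic function is a product of
Bessel functions:
$$\int_{\T^2}e^{\ii tg_\lambda}\,d\mu
=\prod_{\xi\in\N^2}J_0\big(ta_\lambda(\xi)\big)^2+o(1).$$
Writing $S_k=\sum a_\lambda(\xi)^k$, the fourth and sixth moments
are\footnote{In the notation of \cite[Lemma 3.3]{KU2} the first formula has
the constant $3$ in place of $2$. The two trivial solutions listed there
coincide for antipodal points. This does not affect the theorem of
\cite{KU2}.}
$$3-\tfrac34S_4+o(1)\qquad\text{and}\qquad
15-\tfrac{45}4S_4+\tfrac52S_6+o(1).$$
The departure from Berry's model is seen in every higher even moment, and
most strongly in the tails.

\begin{coro}\label{tails}
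Let $\alpha$ and $\Lambda_g$ be as in Theorem \ref{main} and let
$\epsilon>0$. There are $c,t_0>0$ and a set $\cB$ with
$\bar d(\cB)\le\epsilon$ such that, as $\lambda\to\infty$ along
$\Lambda_g\setminus\cB$,
\begin{align*}
\limsup\int_{\T^2}g_\lambda^{2r}\,d\mu&<(2r-1)!!
&&\text{for every integer }r\ge2,\\
\limsup\,\mu\{|g_\lambda|>t\}&\le\exp(-e^{ct})
&&\text{for every }t\ge t_0 .
\end{align*}
\end{coro}

The Appendix proves the same results in \v{S}eba's original setting, a
rectangle with Dirichlet boundary conditions, for every position of the
scatterer.

We now state the arithmetic result behind Theorem \ref{main}. For $\beta>0$
and $E,L\ge1$ let
$$A_\beta(E,L)=\{\xi\in\N_0^2:\ |Q_\beta(\xi)-E|\le L\}.$$
We call $(\beta,E)$ \emph{$L$-resonant} if there are integers $k_\xi$,
indexed by the points $\xi=(m_\xi,n_\xi)$ of $A_\beta(E,L)$, such that
$0<\sum|k_\xi|\le L$ and
\begin{equation}\label{eq:relation}
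\Big|\sum_\xi k_\xi m_\xi\Big|\le L\qquad\text{or}\qquad
\Big|\sum_\xi k_\xi n_\xi\Big|\le L .
\end{equation}
A relation in just one coordinate has to be counted, because the reflections
of the torus turn it into a relation between vectors.

\begin{thm}\label{arith}
Let $L\ge1$.

\textup{(a)} For every diophantine $\alpha$,
$$\lim_{H\to\infty}\limsup_{X\to\infty}\frac1{HX}\operatorname{area}
\Big\{(t,E)\in[-H,H]\times[X,2X]:
\big(\alpha+\tfrac tX,E\big)\text{ is $L$-resonant}\Big\}=0 .$$

\textup{(b)} Let $f_j^L(\alpha)$ be the proportion of $E\in[2^j,2^{j+1}]$ for
which $(\alpha,E)$ is $L$-resonant. For almost every $\alpha$ we have
$\sum_{j\le J}f_j^L(\alpha)=o(J)$.
\end{thm}

\begin{remark}
In (a) the aspect ratio varies only enough to move each level by $O(H)$ mean
spacings, but our proof does need this variation. That is why Theorem
\ref{main} concerns almost every $\alpha$ and logarithmic density, while the
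fourth moment bound of \cite{KU2} holds for every diophantine $\alpha$ and
natural density. We also do not address how the weights $a_\lambda$ fluctuate
with $\lambda$, which is a question about the Berry--Tabor conjecture
\cite{BT}.
\end{remark}

The proof of Theorem \ref{arith} does not count the solutions of any single
equation \eqref{eq:relation}. As the aspect ratio varies, the levels trace
straight lines. A box of side $H$ meets about $H$ of these lines, and if
resonances were common it would contain about $H^2$ of them. By the rank
bound for design matrices of Barak, Dvir, Wigderson and Yehudayoff
\cite{BDWY}, so many relations confine one coordinate of the wave vectors to
a rational subspace whose dimension is independent of $H$. We use the
determinant method of Bombieri and Pila \cite{BP} to confine the other
coordinate as well. Finally, many points on a circle cannot move freely
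inside a subspace of small dimension. This last step was suggested by Chang's
divisor bound for generalized progressions \cite{C}.

\section{Approximating the higher moments}

In Sections 2 and 3.1--3.4, $\alpha$ is a fixed diophantine number.

\subsection{Close pairs of eigenvalues}

For $\xi\ne0$ let $\theta(\xi)$ be the argument of $\sqrt\alpha\,m+\ii n$,
and put $s(\xi)=\alpha m^2/Q(\xi)=\cos^2\theta(\xi)$.

As in \cite{KU1}, we use a theorem of Eskin, Margulis and Mozes
\cite[Theorem 1.3]{EMM}. The form $F(\xi,\xi')=Q(\xi)-Q(\xi')$ has signature
$(2,2)$, and it is not extremely well approximable in their sense because
$\alpha$ is diophantine. Its integer zeros are the integer points of the four
isotropic planes $m'=\pm m$, $n'=\pm n$. Their theorem therefore says the
following. Let $\mathcal O=\{v\in\R^4:|v|<\varrho(v/|v|)\}$ with $\varrho$
positive and continuous, and let $R>0$. Then, as $T\to\infty$,
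\begin{equation}\label{eq:emm}
\#\{v\in\Z^4\cap T\mathcal O:\ 0<|F(v)|<R\}\sim2R\,\sigma(\mathcal O)\,T^2,
\end{equation}
where $\sigma$ is the area measure of the cone $F=0$ divided by $|\nabla F|$.

\begin{lem}\label{pairs}
Fix $R,\delta>0$. For all sufficiently large $X$, the number of pairs of
distinct nonzero $\xi,\xi'\in\N_0^2$ with
$$Q(\xi),Q(\xi')\le X,\qquad|Q(\xi)-Q(\xi')|\le R,\qquad
|s(\xi)-s(\xi')|\le\delta$$
is $O(R\delta^{1/2}X)$, where the implied constant depends only on $\alpha$.
\end{lem}

\begin{proof}
These pairs have $F\ne0$. They lie in $\sqrt X\,\cK$, where $\cK$ is the
compact star-shaped subset of $[0,\infty)^4$ defined by $Q(\xi),Q(\xi')\le1$
and $\alpha|m^2Q(\xi')-m'^2Q(\xi)|\le\delta Q(\xi)Q(\xi')$. In the
coordinates $u=Q(\xi)$, $\theta$, $\theta'$ on the cone we have
$d\sigma=du\,d\theta\,d\theta'/4\alpha$. For fixed $\theta$ the inequality
$|\cos^2\theta-\cos^2\theta'|\le\delta$ restricts $\theta'$ to a set of
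measure $O(\delta^{1/2})$, so $\sigma(\cK)\ll\delta^{1/2}$. Since $\cK$ is a
decreasing intersection of sets $\mathcal O$ as above, the lemma follows from
\eqref{eq:emm} with $2R$ in place of $R$.
\end{proof}

Let $M(l)=\#\{\xi\in\Z^2:l\le Q(\xi)<l+1\}$. Taking $R=\delta=1$ gives
\begin{equation}\label{eq:second}
\sum_{l\le X}M(l)^2\ll X .
\end{equation}
By interlacing, $[l,l+1)$ contains at most $M(l)+1$ elements of $\Lambda$.
Hence, by Cauchy--Schwarz, every set $\mathcal E$ of integers in $[0,X]$
satisfies
\begin{equation}\label{eq:transfer}
\#\{\lambda\in\Lambda:\lfloor\lambda\rfloor\in\mathcal E\}
\ll(X\,|\mathcal E|)^{1/2}.
\end{equation}

\subsection{Truncation in $L^p$}

Let $B\ge1$. We call $\lambda\in\Lambda$ \emph{$B$-regular} if
\begin{itemize}
\item[(R1)] $\#\{\xi\in\Z^2:|Q(\xi)-\lambda|\le R\}\le BR$ for all $R\ge1$;
\item[(R2)] some $\xi\in\Z^2$ has $|Q(\xi)-\lambda|\le B$.
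\end{itemize}
Let $G_{\lambda,L}$ be the part of the series for $G_\lambda$ in which
$|Q(\xi)-\lambda|\le L$.

\begin{lem}\label{trunc}
All but $O(X/B)$ of the $\lambda\le X$ are $B$-regular. If $\lambda$ is
$B$-regular, $L\ge1$ and $2\le p<\infty$, then
$$\|G_\lambda-G_{\lambda,L}\|_p\ll_pBL^{-1/p}.$$
\end{lem}

\begin{proof}
Put $M^*(l)=\sup_{k\in\N}k^{-1}\sum_{|l'-l|\le k}M(l')$. For $0\le l\le X$,
the averages with $k>X$ are $O(1)$ by Weyl's law, and the others involve only
$l'\le2X$. So \eqref{eq:second} and the Hardy--Littlewood maximal inequality
give $\sum_{0\le l\le X}M^*(l)^2\ll X$. If (R1) fails then
$M^*(\lfloor\lambda\rfloor)>B/2$. This happens for $O(X/B^2)$ values of
$\lfloor\lambda\rfloor$, hence for $O(X/B)$ values of $\lambda$ by
\eqref{eq:transfer}. If (R2) fails then $[\lambda-B,\lambda]$ lies in the gap
containing $\lambda$. These intervals are disjoint subsets of $[0,X]$, so
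there are at most $X/B$ of them.

Now let $p'=p/(p-1)>1$. By (R1) and dyadic summation,
$$\sum_{|Q(\xi)-\lambda|>L}|c_\lambda(\xi)|^{p'}
\le\sum_{k\ge0}B\,2^{k+1}L\,(2^kL)^{-p'}\ll_pBL^{1-p'},$$
and the Hausdorff--Young inequality gives the stated bound.
\end{proof}

\section{Proof of Theorem \ref{arith}}

Fix $\kappa\in(0,1)$ and $R\ge1$, and let $T$ be large. An
\emph{$N$-cluster} is an $N$-tuple of distinct integer points
$\xi_i=(m_i,n_i)\in[\kappa T,T/\kappa]^2$ such that
$$|Q(\xi_i)-Q(\xi_j)|\le R\qquad\text{for all }i,j .$$
We write $\bfm=(m_i)$ and $\bfn=(n_i)$ for its two coordinate vectors, and
$\bfm^2$, $\bfn^2$ for their entrywise squares. A family of clusters is
\emph{disjoint} if no lattice point occurs in two of its members. The next
three subsections prove the following statement.

\begin{prop}\label{lowrank}
For each $D\in\N$ there are $N\in\N$ and $\delta>0$, depending only on
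$\alpha$ and $D$, with the following property. Let $W\subset\R^N$ be a
rational subspace of dimension at most $D$. Then a disjoint family of
$N$-clusters with $\bfm\in W$ has $O_{W,\kappa,R}(T^{2-\delta})$ members.
\end{prop}

Until its proof is complete, implied constants may depend on every fixed
parameter, but not on $T$. The dependence of the exponents will matter, and
is stated each time.

\subsection{Angles between close levels}

The first lemma says that the angle between two points of a cluster does not
concentrate near any one value.

\begin{lem}\label{angles}
There is $\gamma_0=\gamma_0(\alpha)>0$ such that, uniformly over all
intervals $J\subset\R$, the number of $2$-clusters $(\xi,\xi')$ with
$\theta(\xi')-\theta(\xi)\in J$ is
$\ll(|J|+T^{-\gamma_0})\,T^2\log^2T$.
\end{lem}

\begin{proof}
Put $a=m-m'$, $b=m+m'$, $c=n'-n$ and $d=n+n'$. Then $b,d\asymp T$ and
$|\alpha ab-cd|\le R$. As $\xi\ne\xi'$ and $T$ is large, neither $a$ nor $c$
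vanishes. The fractions $r=a/d$ and $r'=c/b$ are bounded and satisfy
\begin{equation}\label{eq:fractions}
|\alpha r-r'|\ll T^{-2}.
\end{equation}
Write $\theta=\theta(\xi)$ and $\theta'=\theta(\xi')$, so that
$|\theta'-\theta|\le\pi/2$. Since $Q(\xi')/Q(\xi)=1+O(T^{-2})$, we have
$$\sqrt\alpha\,r=\frac{\cos\theta-\cos\theta'}{\sin\theta+\sin\theta'}
+O(T^{-2})=\tan\frac{\theta'-\theta}2+O(T^{-2}).$$
Thus $r$ and $r'$ lie in intervals of length $O(|J|+T^{-2})$ determined by
$J$.

Suppose that the reduced denominators of $r$ and $r'$ lie in the dyadic
ranges $[q,2q)$ and $[q',2q')$. There are $O(\log^2T)$ choices of
$q,q'\ll T$. As $r$ is nonzero and bounded, the diophantine condition gives
$|\alpha r-r'|\gg(qq')^{-\tau-1}$. So \eqref{eq:fractions} forces
$qq'\gg T^{\gamma_0}$, where $\gamma_0=2/(\tau+1)$.

Assume $q\le q'$; otherwise exchange the roles of $r$ and $r'$. Fractions
with denominator below $2q$ are $(2q)^{-2}$-separated, so there are
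$O(|J|q^2+1)$ choices of $r$. For the same reason \eqref{eq:fractions} then
leaves $O(1)$ choices of $r'$. Each pair $(r,r')$ comes from $O(T^2/qq')$
quadruples $(a,b,c,d)$. The total for these ranges is
$$\ll(|J|q^2+1)\frac{T^2}{qq'}\ll|J|T^2+T^{2-\gamma_0}.\qedhere$$
\end{proof}

\subsection{Clusters inside a subspace}

We next treat the case in which both $\bfm$ and $\bfn$ lie in a subspace of
small dimension. It rests on a divisor bound in function fields.

\begin{lem}\label{units}
Let $A$ and $A'$ be finite-dimensional $\C$-subspaces of a field containing
$\C$. Let $S$ be a finite set of nonzero elements of $A$, no two of them
proportional over $\C$, whose inverses lie in $A'$. Then
$|S|\le2^{\dim A+\dim A'}$.
\end{lem}

\begin{proof}
We use induction on $\dim A+\dim A'$, and may assume $|S|\ge2$. The quotient
$h$ of two distinct elements of $S$ is transcendental over $\C$. Extend the
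$h$-adic valuation of $\C(h)$ to a valuation $\nu$ of the whole field. Then
$\nu$ is trivial on $\C^*$ and is not constant on $S$. Let $\nu_0$ be its
minimum on $S$, and split $S$ into the nonempty sets $S_0$, where
$\nu=\nu_0$, and $S_1$, where $\nu>\nu_0$.

The subspace $\{f\in A:\nu(f)>\nu_0\}$ contains $S_1$, and it is proper
because it misses $S_0$. The subspace $\{f\in A':\nu(f)\ge-\nu_0\}$ contains
the inverses of $S_0$, and it is proper because it misses those of $S_1$. By
induction, $S_0$ and $S_1$ each have at most $2^{\dim A+\dim A'-1}$ elements.
\end{proof}

We shall use two standard facts. The first is the B\'ezout inequality
\cite[Theorem 1]{H}: if the degree of a complex affine algebraic set is
defined as the sum of the degrees of all its irreducible components, then
$\deg(V\cap V')\le\deg V\cdot\deg V'$. The second is the \L ojasiewicz
inequality \cite[Corollary 2.6.7]{BCR}: if $f$ and $P$ are continuous
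semialgebraic functions on a compact semialgebraic set, and $P$ vanishes
wherever $f$ does, then $|P|^k\le C|f|$ for some $k\in\N$ and $C>0$.

\begin{lem}\label{subspace}
For each $K\in\N$ there is $\gamma(K)>0$, depending only on $\alpha$ and $K$,
with the following property. Let $N>4^K$ and let $U\subset\R^N$ be a subspace
of dimension at most $K$. Then a disjoint family of $N$-clusters with
$\bfm,\bfn\in U$ has $O(T^{2-\gamma(K)})$ members, uniformly in $U$.
\end{lem}

\begin{proof}
After discarding coordinates we may assume $N=4^K+1$. Put $N'=2^N+1$. Let
$\cK$ be the set of $(z^{(1)},\dots,z^{(N')})\in(\C^N)^{N'}$ such that all
entries have modulus at most $2$, and the $2N'$ vectors
$\operatorname{Re}z^{(k)}$, $\operatorname{Im}z^{(k)}$ span a space of
dimension at most $K$. This set is compact and semialgebraic. Define
$$f=\sum_{k,i}\big(|z_i^{(k)}|^2-1\big)^2,\qquad
P=\prod_{k<l}\ \prod_{i<j}\big|z_i^{(k)}z_j^{(l)}-z_j^{(k)}z_i^{(l)}\big| .$$

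We claim that $P$ vanishes at each point of $\cK$ where $f$ does. Given such
a point, let $U'\subset\C^N$ be the complex span of the $2N'$ real vectors,
and consider
$$V=\{(z,w)\in U'\times U':\ z_iw_i=1\text{ for }1\le i\le N\}.$$
By B\'ezout's inequality $V$ has at most $2^N$ irreducible components. It
contains the $N'$ points $(z^{(k)},\overline{z^{(k)}})$, so two of them, with
indices $k<l$, lie on the same component $V_0$. In the function field of
$V_0$, the coordinates $z_i$ span a space of dimension at most $K$, and so do
their inverses $w_i$. Since $N>4^K$, Lemma \ref{units} shows that $z_i/z_j$
is constant on $V_0$ for some $i<j$. The corresponding factor of $P$
vanishes, which proves the claim.

To each cluster of the family attach the vector with entries
$$z_i=\frac{\sqrt\alpha\,m_i+\ii n_i}{\sqrt{Q(\xi_1)}}
=e^{\ii\theta(\xi_i)}\big(1+O(T^{-2})\big).$$
Its real and imaginary parts lie in $U$. Hence any $N'$ members of the family
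give a point of $\cK$ at which $f\ll T^{-4}$. By \L ojasiewicz's inequality,
some factor of $P$ is then $O(T^{-\gamma_1})$. Here $\gamma_1\in(0,1)$
depends only on $K$, since $\cK$, $f$ and $P$ depend only on $K$. Thus among
any $N'$ members there are two, $(\xi_i)$ and $(\xi_i')$, such that
\begin{equation}\label{eq:match}
\big|\big(\theta(\xi_j)-\theta(\xi_i)\big)
-\big(\theta(\xi_j')-\theta(\xi_i')\big)\big|\le CT^{-\gamma_1}
\quad\text{for some }i<j,
\end{equation}
where $C$ is independent of $T$ and $U$.

Choose a maximal subfamily in which no two members satisfy \eqref{eq:match}.
It has fewer than $N'$ members, and every member of the family satisfies
\eqref{eq:match} with one of them. By disjointness, a member is determined by
its pair $(\xi_i,\xi_j)$. Lemma \ref{angles} therefore bounds the size of the
family by $O((T^{-\gamma_1}+T^{-\gamma_0})T^2\log^2T)$, and we take
$\gamma(K)=\frac12\min(\gamma_0,\gamma_1)$.
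\end{proof}

\subsection{From one coordinate to both}

In Proposition \ref{lowrank} only $\bfm$ is constrained. This does constrain
$\bfn^2$, and the determinant method lets us pass from $\bfn^2$ to $\bfn$.

\begin{lem}\label{det}
For $d\in\N$ and $\epsilon>0$ there is $K(d,\epsilon)\in\N$ with the
following property. Let $N\in\N$ and let $\mathcal A\subset\R^N$ be an affine
subspace of dimension at most $d$. Then the integer vectors
$\bfn\in[\kappa T,T/\kappa]^N$ with $\bfn^2\in\mathcal A$ are covered by
$O(T^\epsilon)$ linear subspaces of dimension at most $K(d,\epsilon)$.
\end{lem}

\begin{proof}
Choose an integer $s>2d/\epsilon$, and put $K=2s^d$ and
$\rho=T^{-\epsilon/d}$. We may assume $N>K$. The vectors $y=T^{-2}\bfn^2$ lie
in the convex set $T^{-2}\mathcal A\cap[\kappa^2,\kappa^{-2}]^N$. Cover this
set by $O(\rho^{-d})=O(T^\epsilon)$ balls of radius $\rho$ centred in it. On
one such ball, Taylor's formula gives
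$$T^{-1}\bfn=(\sqrt{y_i})_{i\le N}=\Pi(y)+O(\rho^s),$$
where $\Pi$ is a polynomial map of degree less than $s$ with bounded
coefficients. There are at most $s^d$ monomials of degree less than $s$ in
$d$ variables. So the values of $\Pi$ on $T^{-2}\mathcal A$ span a space of
dimension at most $K/2$.

Take $K$ vectors $\bfn$ belonging to this ball as the rows of a matrix, and
expand any $K\times K$ minor multilinearly in the rows. Terms containing more
than $K/2$ rows $T\,\Pi(y)$ vanish. The minor is therefore
$$\ll T^K\rho^{sK/2}=T^{K(1-\epsilon s/2d)}=o(1).$$
It is an integer, so it vanishes for large $T$. Hence the vectors belonging
to one ball span a space of dimension less than $K$.
\end{proof}

One cannot simply combine Lemmas \ref{subspace} and \ref{det}, because the
gain $\gamma(K(d,\epsilon))$ may be much smaller than the loss $\epsilon$. We
get around this by a descent on dimension.

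\begin{proof}[Proof of Proposition \ref{lowrank}]
Put $d=D^2+1$ and $\delta_{d+1}=1$. For $i=d,d-1,\dots,0$ define in turn
$$\epsilon_i=\tfrac12\delta_{i+1},\qquad K_i=K(d,\epsilon_i)+D,\qquad
\delta_i=\min\big(\epsilon_i,\tfrac12\gamma(K_i)\big).$$
Set $\delta=\delta_0$ and $N=1+\max_i4^{K_i}$. These numbers depend only on
$\alpha$ and $D$.

Let $W'$ be the span of $\mathbf 1=(1,\dots,1)$ and the entrywise products of
pairs of vectors in $W$. It is rational and has dimension at most $d$. Write
$W'=\ker\Phi$, where $\Phi$ is an integer matrix with at most $N$ rows. A
cluster with $\bfm\in W$ satisfies
$$\bfn^2=Q(\xi_1)\mathbf 1-\alpha\bfm^2+O(R),$$
so $\Phi\bfn^2$ is a bounded integer vector. It is thus enough to treat
families on which $\Phi\bfn^2$ takes a single value $e$. Put
$$V=\{\bfn\in\C^N:\Phi\bfn^2=e\}.$$
Squaring is finite-to-one, so $\dim V\le d$. By B\'ezout's inequality,
$\deg V\le2^N$.

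Suppose that for arbitrarily large $T$ there is such a family with at least
$T^{2-\delta_0}$ members. We construct irreducible varieties $V_i\subset V$,
which may depend on $T$, such that
\begin{equation}\label{eq:descent}
\dim V_i\le d-i,\qquad\deg V_i\le2^N,\qquad
\bfn\in V_i\text{ for}\gg T^{2-\delta_i}\text{ members}.
\end{equation}
For $V_0$ we take a suitable component of $V$.

Assume that $V_i$ has been found, with $i\le d$. By Lemma \ref{det} there is
a subspace $S\subset\R^N$ of dimension at most $K(d,\epsilon_i)$ such that
$\bfn\in V_i\cap S$ for
$$\gg T^{2-\delta_i-\epsilon_i}\ge T^{2-\delta_{i+1}}$$
members. Let $S_\C$ be its complexification. If $V_i\subset S_\C$, then all
the members counted in \eqref{eq:descent} have $\bfm,\bfn\in S+W$. Since
$\dim(S+W)\le K_i$ and $\delta_i<\gamma(K_i)$, this contradicts Lemma
\ref{subspace} for large $T$. Therefore $V_i\cap S_\C$ has smaller dimension
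than $V_i$. Its degree is at most $2^N$, so one of its components serves as
$V_{i+1}$.

We arrive at a nonempty variety $V_{d+1}$ of negative dimension, which is
absurd.
\end{proof}

\subsection{Moving the aspect ratio}

We now prove Theorem \ref{arith}(a). Fix $L$ and $\eta\in(0,1)$. We shall
choose $\kappa$ small in terms of $\eta$, then take any sufficiently large
$H\ge1/\kappa$, and finally let $X\to\infty$. In this subsection implied
constants depend only on $\alpha$ and $L$.

At aspect ratio $\alpha+t/X$, the level of $\xi\in\N_0^2$ is
$Q(\xi)+tv_\xi$, where $v_\xi=m^2/X$. We say that $\xi$ is \emph{near} a
point $(t,E)\in[-H,H]\times[X,2X]$ if
$$|Q(\xi)+tv_\xi-E|\le L,$$
and we call $(t,E)$ resonant if $(\alpha+t/X,E)$ is $L$-resonant. For large
$X$, a lattice point near $(t,E)$ satisfies
\begin{equation}\label{eq:near}
X/2\le Q(\xi)\le3X,\qquad v_\xi\ll1,\qquad Q(\xi)=E+O(H).
\end{equation}
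Note that $v_\xi=s(\xi)Q(\xi)/\alpha X$. If $\xi$ and $\xi'$ are near the
same point, it follows that
\begin{equation}\label{eq:slopes}
\begin{split}
v_\xi-v_{\xi'}&=\frac{Q(\xi)}{\alpha X}\big(s(\xi)-s(\xi')\big)+O(H/X),\\
|Q(\xi)-Q(\xi')|&\le2L+H|v_\xi-v_{\xi'}| .
\end{split}
\end{equation}

\medskip\noindent
{\bf Removing degenerate points.}
Call $(t,E)$ \emph{degenerate} if some $\xi$ near it has
$\min(m,n)<\kappa\sqrt X$, or if two distinct $\xi,\xi'$ near it have
$|s(\xi)-s(\xi')|\le\kappa$.

There are $O(\kappa X)$ lattice points of the first kind, and each is near a
set of area $O(H)$. We sort the pairs of the second kind according to the
least $\delta\in\{1/H,2/H,4/H,\dots\}$ with $|s(\xi)-s(\xi')|\le\delta$, so
that $\delta\le2\kappa$. By \eqref{eq:slopes}, a pair in the class $\delta$
has $|Q(\xi)-Q(\xi')|\ll H\delta$. By Lemma \ref{pairs} the class contains
$O(H\delta^{3/2}X)$ pairs. The two points of such a pair are simultaneously
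near a set of area $O(1/\delta)$. This is trivial for $\delta=1/H$, and
otherwise it holds because $|v_\xi-v_{\xi'}|\gg\delta$.

Summing over $\delta$, the degenerate points have area $O(\kappa^{1/2}HX)$.
We fix $\kappa$ so that this is at most $\eta HX$, and so that $Q(\xi)\le3X$
implies $m,n\le\sqrt X/\kappa$.

\medskip\noindent
{\bf Rich intervals.}
Cut $[X,2X]$ into consecutive intervals $I$ of length $H$, the last one
possibly shorter. Let $\cP_I$ be the set of $\xi$ which are near some point
of the box $[-H,H]\times I$. By \eqref{eq:near}, $\cP_I$ and $\cP_{I'}$ are
disjoint unless $I$ and $I'$ are within distance $O(H)$. In particular
$\sum_I|\cP_I|\ll X$. Hence, for some $C_1\ll1/\eta$, at most $\eta X/H$
intervals have $|\cP_I|>C_1H$. Their boxes have total area at most
$2\eta HX$.

Call $I$ \emph{rich} if $|\cP_I|\le C_1H$ and the nondegenerate resonant
points of its box have area at least $\eta H^2$. We shall show that, for each
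large fixed $H$, there are $o(X)$ rich intervals. The resonant points then
have total area at most $(4\eta+o(1))HX$, which proves part (a).

\medskip\noindent
{\bf The relations in a rich interval.}
Let $I$ be rich. From each square of the unit grid which contains a
nondegenerate resonant point of the box, select one such point. At each
selected point choose a relation \eqref{eq:relation}. We say that $\xi$
\emph{occurs} in the relation if $k_\xi\ne0$. This gives at least $\eta H^2$
relations, counted with repetition, and at least half of them concern the
same coordinate. We keep only those. Since
$Q_\alpha(m,n)=\alpha Q_{1/\alpha}(n,m)$ and $1/\alpha$ is diophantine,
Proposition \ref{lowrank} is available for either coordinate. So it is enough
to count the rich intervals for which that coordinate is $m$.

If $\xi\ne\xi'$ occur in the same relation, then
$|v_\xi-v_{\xi'}|\gg\kappa$ by nondegeneracy and \eqref{eq:slopes}. The set
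of points which both are near has diameter $O(1/\kappa)$. Hence two distinct
lattice points occur together in at most $C_2$ relations, where $C_2$ depends
only on $\alpha$, $L$ and $\kappa$. Also, at least two points occur in every
relation, because $\kappa\sqrt X>L$.

Put $c=\eta/4C_1$. As long as some point of $\cP_I$ occurs in fewer than $cH$
of the remaining relations, delete it together with those relations. At most
$C_1cH^2=\eta H^2/4$ relations are deleted, so some survive. We are left with
a nonempty set $\cV\subset\cP_I$ which supports all the surviving relations,
and each point of which occurs in at least $cH$ of them. By the previous
paragraph,
\begin{equation}\label{eq:size}
cH/C_2\le|\cV|\le C_1H .
\end{equation}

\medskip\noindent
{\bf The rank bound.}
Here we follow \cite{BDWY}. Let $A$ be the matrix whose rows are the
coefficient vectors $(k_\xi)_{\xi\in\cV}$ of the surviving relations. The
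diagonal entries of $A^{\mathsf T}A$ are at least $cH$, and its other entries
are at most $C_2L^2$ in absolute value. Let $\Gamma$ be its diagonal part,
and write
$$\Gamma^{-1/2}A^{\mathsf T}A\,\Gamma^{-1/2}=\operatorname{Id}+\Sigma .$$
The symmetric matrix $\Sigma$ has entries of size at most $C_2L^2/cH$, and
$-1$ is an eigenvalue of $\Sigma$ with multiplicity $\dim\ker A$. By
\eqref{eq:size},
$$\dim\ker A\le\operatorname{tr}\Sigma^2\le(C_1C_2L^2/c)^2 .$$
This bound is independent of $H$. Fix an integer $D\ge1+(C_1C_2L^2/c)^2$.

By \eqref{eq:relation}, the integer vector $b=A\,(m_\xi)_{\xi\in\cV}$ has
entries of size at most $L$. The rational subspace $\{w:Aw\in\R b\}$ contains
$(m_\xi)_{\xi\in\cV}$ and has dimension at most $D$. Let $N$ be given by
Proposition \ref{lowrank}, and suppose that $H\ge C_2N/c$. By
\eqref{eq:size} we may choose $N$ distinct points of $\cV$. They form an
$N$-cluster with $T=\sqrt X$ and $R=O(H)$. Its vector $\bfm$ lies in the
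projection $W$ of the above subspace to the chosen coordinates.

The matrix $A$ has $O(H^2)$ rows and at most $C_1H$ columns, and the entries
of $A$ and $b$ are bounded by $L$. So $W$ belongs to a finite list which does
not depend on $X$ or $I$. Split the intervals into $O(1)$ classes, in each of
which the sets $\cP_I$ are pairwise disjoint. For a given class and a given
$W$, the clusters just constructed form a disjoint family. Proposition
\ref{lowrank} shows that it has $o(T^2)=o(X)$ members. Hence there are $o(X)$
rich intervals, and Theorem \ref{arith}(a) is proved. \qed

\subsection{Almost every aspect ratio}

We deduce part (b). It suffices to consider $\alpha$ in a fixed interval
$[2^k,2^{k+1})$, $k\in\Z$, with normalized Lebesgue measure. Let $\cF_j$ be
the $\sigma$-algebra generated by the dyadic intervals of length $2^{-j}$. We
consider only large $j$, since finitely many terms do not affect the
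conclusion.

Let $\beta$ lie in this interval, $E\le2^{j+1}$ and $\xi\in A_\beta(E,L)$.
Then $m^2\le3\cdot2^{j-k}$. Put $L'=L+3\cdot2^{-k}$. It follows that
$A_\beta(E,L)\subset A_{\beta'}(E,L')$ whenever $|\beta'-\beta|\le2^{-j}$.
Consequently
$$f_j^L\le\E\big(f_j^{L'}\mid\cF_j\big).$$

Fix $h\in\N$ and put
$u_j=\E(f_j^{L'}\mid\cF_j)-\E(f_j^{L'}\mid\cF_{j-h})$. Then $|u_j|\le1$, and
$u_i$ is orthogonal to $u_j$ when $|i-j|\ge h$. Hence
$\|\sum_{j\le J}u_j\|_2^2\le2hJ$. By Chebyshev's inequality and
Borel--Cantelli, $\sum_{j\le J}u_j=o(J)$ almost everywhere when $J$ runs
through the squares. As $|u_j|\le1$, the same holds for all $J$. For almost
every $\alpha$ and every $h$ we therefore have
$$\limsup_{J\to\infty}\frac1J\sum_{j\le J}f_j^L(\alpha)
\le\limsup_{j\to\infty}\E\big(f_j^{L'}\mid\cF_{j-h}\big)(\alpha)
\le\limsup_{j\to\infty}2^{-h}\int_{-2^h}^{2^h}
f_j^{L'}(\alpha+2^{-j}t)\,dt .$$
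The last expression is the quantity in part (a), with $H=2^h$, $X=2^j$ and
$L'$ in place of $L$. For diophantine $\alpha$ it tends to zero as
$h\to\infty$. \qed

\section{Proof of Theorem \ref{main}}

Fix a diophantine $\alpha$ for which Theorem \ref{arith}(b) holds for every
$L\in\N$. Almost every $\alpha$ qualifies. Let $\Lambda$ be an interlacing
set.

\subsection{The good eigenvalues}

\begin{lem}\label{good}
There are a set $\Lambda_g\subset\Lambda$ of full logarithmic density and a
function $B(\lambda)\to\infty$ such that, for every $\lambda\in\Lambda_g$,
the eigenvalue $\lambda$ is $B(\lambda)$-regular and $(\alpha,\lambda)$ is
not $2^{B(\lambda)}$-resonant.
\end{lem}

\begin{proof}
If $(\alpha,\lambda)$ is $L$-resonant, then $(\alpha,E)$ is $(L+1)$-resonant
for every $E$ with $\lfloor E\rfloor=\lfloor\lambda\rfloor$. By
\eqref{eq:transfer}, the number of such $\lambda$ in $[2^j,2^{j+1})$ is
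$\ll2^jf_j^{L+1}(\alpha)^{1/2}$. By Theorem \ref{arith}(b) and
Cauchy--Schwarz, for each $L\in\N$ these $\lambda$ form a set with
$\bar d=0$.

For $B\in\N$ let $\cB_B$ be the set of $\lambda$ which are not $B$-regular,
or for which $(\alpha,\lambda)$ is $2^B$-resonant. Lemma \ref{trunc} now
gives $\bar d(\cB_B)<\epsilon_B$ for some sequence $\epsilon_B\to0$. Choose
$X_B\ge2$ with $X_{B+1}\ge X_B^2$ such that
$$\sum_{\lambda\in\cB_B,\ 1\le\lambda\le X}\frac1\lambda\le\epsilon_B\log X
\qquad\text{for all }X\ge X_B .$$
Put $B(\lambda)=B$ on $[X_B,X_{B+1})$, and let $\Lambda_g$ consist of the
$\lambda\ge X_1$ with $\lambda\notin\cB_{B(\lambda)}$. For
$X\in[X_B,X_{B+1})$, the sum of $1/\lambda$ over the excluded
$\lambda\in[X_1,X]$ is at most
$$\epsilon_B\log X+\sum_{b<B}\epsilon_b\log X_{b+1}
\le\Big(\epsilon_B+\sum_{b<B}2^{b+1-B}\epsilon_b\Big)\log X=o(\log X).
\qedhere$$
\end{proof}

\subsection{Diagonal solutions}

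For $\xi\in\N^2$ let $\phi_\xi(x)=2\cos mx_1\cos nx_2$. These are the
normalized even/even Laplace eigenfunctions. The next lemma expresses their
independence, and makes no reference to the scatterer.

\begin{lem}\label{diagonal}
Suppose that $(\alpha,E)$ is not $L$-resonant, and put $A=A_\alpha(E,L)$.
Then $A\subset\N^2$. Moreover, let $b_\xi$ be real numbers, let $p\le L$ be a
positive integer, and let $\zeta\in\Z^2\cap[-L,L]^2$. Then
$$\int_{\T^2}\Big(\sum_{\xi\in A}b_\xi\phi_\xi(x)\Big)^p
e^{-\ii\zeta\cdot x}\,d\mu(x)=
\begin{cases}\E\big(\sum_{\xi\in A}b_\xi Y_\xi\big)^p&\text{if }\zeta=0,\\
0&\text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
A point of $A$ on a coordinate axis would give a relation
\eqref{eq:relation} with one term, so $A\subset\N^2$. The power
$(\sum b_\xi Y_\xi)^p$ is a linear combination of characters
$$\exp\Big(\ii\sum_\xi k_\xi\omega_\xi+\ii\sum_\xi k_\xi'\omega_\xi'\Big),
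\qquad\sum|k_\xi|\le p,\quad\sum|k'_\xi|\le p,$$
and its expectation is the coefficient of the trivial character. The
substitution $\omega_\xi=m_\xi x_1$, $\omega_\xi'=n_\xi x_2$ turns it into
$(\sum b_\xi\phi_\xi)^p$. The displayed character becomes an exponential of
frequency $(\sum k_\xi m_\xi,\sum k'_\xi n_\xi)$. As there is no resonance,
this frequency lies in $[-L,L]^2$ only when all $k_\xi$ and $k'_\xi$ vanish.
\end{proof}

\subsection{Evaluating the moments and the distribution}

The variables $Y_\xi$ are symmetric, have variance one and are bounded by
$2$. Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\Prob\Big(\Big|\sum b_\xi Y_\xi\Big|>t\Big)
\le2\exp\Big(-\frac{t^2}{8\sum b_\xi^2}\Big),
\end{equation}
and hence $\|\sum b_\xi Y_\xi\|_p\ll_p(\sum b_\xi^2)^{1/2}$.

Let $\lambda\to\infty$ in $\Lambda_g$. Put $B=B(\lambda)$, $L=2^B$ and
$A=A_\alpha(\lambda,L)$, and define
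$$\sigma_\lambda^2=\sum_{\xi\in\N^2}c_\lambda(\xi)^2,\qquad
\tilde g_\lambda=\sum_{\xi\in A}a_\lambda(\xi)\phi_\xi,\qquad
\tilde Z_\lambda=\sum_{\xi\in A}a_\lambda(\xi)Y_\xi .$$
Since $A\subset\N^2$, we have
$\tilde g_\lambda=G_{\lambda,L}/2\sigma_\lambda$, and (R2) gives
$\sigma_\lambda\ge1/B$. By Lemma \ref{trunc}, for each fixed $p\ge2$,
\begin{equation}\label{eq:close}
\big\|G_\lambda/2\sigma_\lambda-\tilde g_\lambda\big\|_p
\ll_pB^2\,2^{-B/p}\longrightarrow0 .
\end{equation}
The case $p=2$ shows that $\sum_{\xi\in\N^2\setminus A}a_\lambda(\xi)^2\to0$,
and then that $\|G_\lambda\|_2/2\sigma_\lambda\to1$. For even $p\le L$, Lemma
\ref{diagonal} and \eqref{eq:hoeffding} give
$\|\tilde g_\lambda\|_p=\|\tilde Z_\lambda\|_p\ll_p1$. Together with
\eqref{eq:close} and \eqref{eq:hoeffding}, this yields
\begin{equation}\label{eq:approx}
\|g_\lambda-\tilde g_\lambda\|_p\to0,\qquad
\|Z_\lambda-\tilde Z_\lambda\|_p\to0\qquad\text{for every }p<\infty .
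\end{equation}

Fix $p\in\N$. The functions $\tilde g_\lambda^p-\E(\tilde Z_\lambda^p)$ are
bounded in $L^2(\T^2)$. By Lemma \ref{diagonal}, each fixed Fourier
coefficient of these functions is zero for large $\lambda$. So they tend
weakly to zero. Pairing with the indicator function of $\Omega$ and using
\eqref{eq:approx}, we obtain \eqref{eq:moments}.

To prove \eqref{eq:law}, it suffices to show that every sequence
$\lambda\to\infty$ in $\Lambda_g$ has a subsequence along which it holds. By
\eqref{eq:hoeffding} we may assume that $Z_\lambda$ converges in law,
together with all its moments, to a subgaussian variable $Z$. The law of $Z$
is determined by its moments. By \eqref{eq:moments}, the distribution of
$g_\lambda$ on $\Omega$ therefore converges to the same law.

We may also assume that $\max_\xi|a_\lambda(\xi)|$ tends to a limit $b$. If
$b=0$, then $Z$ is standard Gaussian by Lindeberg's theorem. If $b>0$, then
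the law of $Z$ is a convolution with the law of $bY_\xi$. In both cases $Z$
has no atoms, so both sequences of distribution functions converge uniformly
to that of $Z$. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{tails}]
Let $\cB$ be the set of $\lambda$ which are not $B$-regular, where the
integer $B$ is now fixed and so large that $\bar d(\cB)\le\epsilon$. Let
$\lambda\in\Lambda_g\setminus\cB$ be large, and list the numbers
$|a_\lambda(\xi)|$ as $b_1\ge b_2\ge\cdots$. As before
$\sigma_\lambda\ge1/B$. By (R1), for $j>B$ the $j$-th nearest level is at
distance at least $j/B$ from $\lambda$. Hence
$$b_j\le B^2/j\quad\text{for all }j,\qquad\sum_{j>J}b_j^2\le B^4/J .$$

Taking $J=2B^4$ and using $\sum b_j^2=1$, we get $b_1\ge1/(2B^2)$. Next,
$$\E(Y_\xi^{2k})=4^{-k}\binom{2k}k^2\le(2k-1)!!,$$
with strict inequality for $k\ge2$. Indeed, both sides equal $1$ at $k=1$,
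and passing from $k$ to $k+1$ multiplies them by $(2k+1)^2/(k+1)^2$ and
$2k+1$ respectively. Expand $\E(Z_\lambda^{2r})$ and compare it term by term
with the same expansion for independent standard Gaussians. All terms are
nonnegative, so
$$\E(Z_\lambda^{2r})\le(2r-1)!!
-\big((2r-1)!!-\E(Y_\xi^{2r})\big)\,b_1^{2r}.$$
The first assertion now follows from \eqref{eq:moments}.

The $J$ terms of $Z_\lambda$ with the largest weights contribute at most
$2B^2(1+\log J)$. Applying \eqref{eq:hoeffding} to the other terms gives
$$\Prob\big(|Z_\lambda|>1+2B^2(1+\log J)\big)\le2\exp(-J/8B^4)
\qquad\text{for all }J\in\N .$$
By \eqref{eq:law}, the second assertion follows with $c=1/4B^2$.
\end{proof}

\appendix

\section{Dirichlet boundary conditions}

Consider the same Laplacian on $(0,\pi)^2$ with Dirichlet boundary
conditions. With respect to normalized Lebesgue measure, its orthonormal
eigenfunctions are $\psi_\xi(x)=2\sin mx_1\sin nx_2$, $\xi\in\N^2$. Place the
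scatterer at an interior point $y$, and let
$\mathcal N_y=\{\xi\in\N^2:\psi_\xi(y)\ne0\}$. The new eigenvalues interlace
with $Q(\mathcal N_y)$, and the new eigenfunctions are
$$G_\lambda(x)=\sum_{\xi\in\mathcal N_y}c_\lambda(\xi)\psi_\xi(y)\psi_\xi(x).$$

\begin{thm}
For almost every $\alpha$, every $y\in(0,\pi)^2$ and every set $\Lambda$
interlacing with $Q(\mathcal N_y)$, Theorem \ref{main} and Corollary
\ref{tails} hold on $(0,\pi)^2$, with $a_\lambda$ the unit vector
proportional to $(c_\lambda(\xi)\psi_\xi(y))_{\xi\in\mathcal N_y}$.
\end{thm}

\begin{proof}
Take $\alpha$ as in Section 4, and regard $G_\lambda$ as a function on $\T^2$
which is odd in each variable. Neither $\sin my_1$ nor $\sin ny_2$ vanishes
at two consecutive integers, so $\Lambda$ still has $\asymp X$ elements up to
$X$. The estimate \eqref{eq:transfer} and the treatment of (R1) are
unchanged. So is the $L^p$ bound of Lemma \ref{trunc}, because
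$|\psi_\xi(y)|\le2$.

The lower bound for the norm needs a new argument. We replace (R2) by the
condition that some $\xi$ satisfies both $|Q(\xi)-\lambda|\le B$ and
$|\psi_\xi(y)|\ge1/B$. To see that this rarely fails, attach to $\lambda$ the
point $\xi\in\mathcal N_y$ for which $Q(\xi)$ is the left endpoint of its
gap. This map is injective, and $\lambda-Q(\xi)>B$ for at most $X/B$ of the
$\lambda\le X$. If $0<|\psi_\xi(y)|<1/B$, then one of $|\sin my_1|$ and
$|\sin ny_2|$ lies in $(0,B^{-1/2})$. The density of such $m$ tends to zero
as $B\to\infty$. This follows from periodicity if $y_1/\pi$ is rational, and
from equidistribution otherwise. The same holds for $n$. So the upper density
of the $\lambda$ violating the new condition tends to zero as $B\to\infty$,
which is all that the proof of Lemma \ref{good} requires.

For $B$-regular $\lambda$ we now have $\|G_\lambda\|_2\ge B^{-2}$. Thus the
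factor $B^2$ becomes $O(B^3)$, both in \eqref{eq:close} and in the bound for
$b_j$, which does no harm. Lemma \ref{diagonal} holds for the functions
$\psi_\xi$ with the same proof, since $2\sin\omega_\xi\sin\omega'_\xi$ has
the same law as $Y_\xi$. The arguments of Section 4.3 now apply to every set
$\Omega\subset(0,\pi)^2$ of positive measure.
\end{proof}

\end{document}
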